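\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\he}{H^2_{\mathcal{E}}(\mathbb{D}^n)}

\theoremstyle{plain}
\newtheorem{Question}{\sc Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Beurling quotient modules: a short proof]{A short proof of the
characterization of Beurling quotient modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{Q}$ be a quotient module of a vector-valued Hardy space over
$\mathbb{D}^n$, and let $C_1, \ldots, C_n$ be the compressions of the
coordinate shifts to $\mathcal{Q}$. Bhattacharjee, Das, Debnath and Sarkar
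proved that $\mathcal{Q}^\perp$ is the range of an inner multiplier exactly
when
\[
(I_{\mathcal{Q}} - C_i^* C_i)(I_{\mathcal{Q}} - C_j^* C_j) = 0
\qquad (i \neq j).
\]
We give a short, self-contained proof, in which one algebraic identity replaces
the main part of their argument. The method also shows that each
cross-commutator of the shifts on $\mathcal{Q}^\perp$ has the same norm, rank
and Schatten norms as a product of two defect operators on $\mathcal{Q}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an integer $n \geq 1$ and a Hilbert space $\cle$. The Hardy space
$\he = H^2(\D^n) \otimes \cle$ consists of the power series
$f(z) = \sum_{k \in \Z_+^n} a_k z^k$ on the polydisc $\D^n$, with coefficients
in $\cle$, for which
\[
\|f\|^2 := \sum_{k \in \Z_+^n} \|a_k\|^2 < \infty.
\]
The coordinate shifts $M_{z_1}, \ldots, M_{z_n}$ are commuting isometries on
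this space. A check on monomials shows that they are \textit{doubly commuting},
that is, they also satisfy $M_{z_j}^* M_{z_i} = M_{z_i} M_{z_j}^*$ for
$i \neq j$. A closed subspace invariant under all the shifts is a
\textit{submodule}, and its orthogonal complement is a \textit{quotient
module}. A bounded analytic function $\Theta : \D^n \to \clb(\cle_*, \cle)$,
where $\cle_*$ is a second Hilbert space, is \textit{inner} if the
multiplication operator $M_\Theta : H^2_{\cle_*}(\D^n) \to \he$ is isometric.
The \textit{Beurling quotient modules} are the spaces
\[
\he \ominus \Theta H^2_{\cle_*}(\D^n) \qquad (\Theta \text{ inner}).
\]

For $n = 1$ there are no other quotient modules, by the Beurling--Lax--Halmos
theorem (see \cite{B, H}). For $n > 1$ there are others, and Bhattacharjee,
Das, Debnath and Sarkar found the following way to recognize the Beurling ones
\cite[Theorem 1.1]{BDDS}.

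\begin{thm}[Bhattacharjee, Das, Debnath and Sarkar]\label{thm: main}
For a quotient module $\clq \subseteq \he$, put
$C_i = P_{\clq} M_{z_i}|_{\clq}$, $i = 1, \ldots, n$. In order that $\clq$ be a
Beurling quotient module, it is necessary and sufficient that
\begin{equation}\label{eqn: condition}
(I_{\clq} - C_i^* C_i)(I_{\clq} - C_j^* C_j) = 0 \qquad (i \neq j).
\end{equation}
\end{thm}

This theorem underlies the theory of characteristic functions of Debnath,
Pradhan and Sarkar \cite{DPS}. It has been extended to product systems by
Rohilla, Trivedi and Veerabathiran \cite{RTV}, and to infinitely many variables
by Das and Rastogi \cite{DR}, who use the polydisc case in their proof.

There is an older criterion on the side of the submodule: $\clq$ is a Beurling
quotient module precisely when the restrictions of the shifts to $\clq^\perp$
doubly commute. It is due to Mandrekar \cite{Mand} for $H^2(\D^2)$, and to
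Sarkar, Sasane and Wick \cite{SSW} in general. The proof in \cite{BDDS}, which
is the simplest earlier proof known to us, quotes this criterion, and nearly
all of its work goes into deriving double commutativity from
\eqref{eqn: condition}. It factors the commutators of $C_i$ with monomials in
the other $C_j^*$ by Douglas's range inclusion theorem, splits off the reducing
subspace generated by $\clq$, and then tests the cross-commutators between the
spaces $z^k \clq$ and $z^l \clq$, with four cases according to $k$ and $l$.
This suggests:

\begin{Question}\label{Q: 1}
Is there a direct passage from \eqref{eqn: condition} to double commutativity
on $\clq^\perp$?
\end{Question}

The answer is yes. Put $B_i = P_{\clq^\perp} M_{z_i}|_{\clq}$. The
cross-commutator on $\clq^\perp$ is $X = B_i B_j^*$, and the product in
\eqref{eqn: condition} is $Y = B_i^* B_i B_j^* B_j$. Hence
\[
Y = B_i^* X B_j \quad \text{and} \quad X^* X X^* = B_j Y B_i^*,
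\]
so $X$ and $Y$ vanish together. The second of these identities replaces all the
steps just listed, including Lemmas 2.2--2.4 of \cite{BDDS}.

Section \ref{sec: proof} contains the details. It also contains a proof of the
criterion of \cite{Mand, SSW}, so that Theorem \ref{thm: main} is obtained from
elementary Hilbert space theory alone. In Section \ref{sec: commutators} we
record what the method gives when \eqref{eqn: condition} fails.

Let us say which ingredients come from earlier work. The formulas for $X$ and
$Y$ in terms of $B_i$ and $B_j$ are, in different notation, in the proof of
Lemma 2.1 and in equation (2.1) of \cite{BDDS}. The factorization of $X$ is
also used on the bidisc by Lu and Zu \cite{LZ}. Closest to our argument is
\cite[Lemma 3.2]{DPS}, which identifies the defect space of $C_i$ with the
closure of the range of $B_i^*$. That lemma could also be used to answer
Question \ref{Q: 1}, although we have not seen this pointed out. Our proof of
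the criterion of \cite{Mand, SSW} is the standard wandering subspace argument,
which goes back to Halmos \cite{H} for one isometry and to S\l oci\'nski
\cite{Slo} for doubly commuting pairs; see \cite{Sar} for $n$-tuples, and
\cite{Berg} for other proofs of Mandrekar's theorem. Our contribution is the
direct comparison of $X$ with $Y$.

Hilbert spaces are complex, and $P_{\mathcal{L}}$ is the orthogonal projection
onto a closed subspace $\mathcal{L}$. We write $[S,T] = ST - TS$, and
$T^k = T_1^{k_1} \cdots T_n^{k_n}$ for a commuting tuple $T$ and
$k \in \Z_+^n$. The space $\cle_* = \{0\}$ is allowed; it accounts for the case
$\clq = \he$ of Theorem \ref{thm: main}.

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Let $\clq \subseteq \he$ be a quotient module and let $\cls = \clq^\perp$.
Since $\cls$ is invariant under the shifts, we can write
\[
M_{z_i} = \begin{bmatrix} C_i & 0 \\ B_i & R_i \end{bmatrix}
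\quad \text{on } \clq \oplus \cls \qquad (i = 1, \ldots, n),
\]
where $B_i = P_{\cls} M_{z_i}|_{\clq}$, and the operators
$R_i = M_{z_i}|_{\cls}$ are commuting isometries. The first lemma answers
Question \ref{Q: 1}.

\begin{lem}\label{lemma: key}
Let $i \neq j$. Then $Y = (I_{\clq} - C_i^* C_i)(I_{\clq} - C_j^* C_j)$ is zero
if and only if $X = [R_j^*, R_i]$ is zero.
\end{lem}

\begin{proof}
The upper left entry of $M_{z_t}^* M_{z_t} = I$, for $t = 1, \ldots, n$, and
the lower right entry of $M_{z_j}^* M_{z_i} = M_{z_i} M_{z_j}^*$ read
\begin{equation}\label{eqn: corners}
C_t^* C_t + B_t^* B_t = I_{\clq}
\quad \text{and} \quad
R_j^* R_i = B_i B_j^* + R_i R_j^*.
\end{equation}
Thus $Y = B_i^* B_i B_j^* B_j$ and $X = B_i B_j^*$, and therefore
\[
Y = B_i^* X B_j \quad \text{and} \quad X^* X X^* = B_j Y B_i^*.
\]
If $X = 0$, then $Y = 0$. If $Y = 0$, then $\|X\|^4 = \|X^* X X^* X\| = 0$.
\end{proof}

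The second lemma produces the inner function. For $w \in \D^n$, let
$s_w(z) = \sum_{k} \bar{w}^k z^k$ be the Szeg\H{o} kernel. Then
$s_w(w) = \|s_w\|^2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn: evaluation}
\|g(w)\| \leq \|s_w\| \, \|g\| \qquad (g \in \he).
\end{equation}

\begin{lem}[Mandrekar; Sarkar, Sasane and Wick]\label{lemma: inner}
If $R = (R_1, \ldots, R_n)$ is doubly commuting, then
$\cls = \Theta H^2_{\clw}(\D^n)$ for some Hilbert space $\clw$ and some inner
function $\Theta : \D^n \to \clb(\clw, \cle)$.
\end{lem}

\begin{proof}
The projections $E_i = I_{\cls} - R_i R_i^*$ commute, so $E = E_1 \cdots E_n$
is the projection onto a closed subspace $\clw \subseteq \cls$. For fixed $i$,
the spaces $z_i^m \cls$ decrease to $\{0\}$, because no nonzero power series is
divisible by every power of $z_i$. Hence
\[
R_i^m E_i R_i^{*m} = P_{z_i^m \cls} - P_{z_i^{m+1} \cls} \qquad (m \in \Z_+)
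\]
are mutually orthogonal projections on $\cls$ with strong sum $I_{\cls}$. By
double commutativity these $n$ families commute with one another, so the
products
\[
\prod_{i=1}^n R_i^{k_i} E_i R_i^{*k_i} = R^k E R^{*k} = P_{R^k \clw}
\qquad (k \in \Z_+^n)
\]
are again mutually orthogonal projections with strong sum $I_{\cls}$. In other
words, $\cls = \bigoplus_k R^k \clw$, and
\[
U\Big(\sum_k z^k \otimes \eta_k\Big) = \sum_k R^k \eta_k
\qquad (\eta_k \in \clw)
\]
defines an isometry $U$ of $H^2_{\clw}(\D^n)$ onto $\cls$.

The elements of $\clw$ are $\cle$-valued functions, so we may define
$\Theta(w) \eta = \eta(w)$ for $\eta \in \clw$ and $w \in \D^n$. Then
$\Theta(w) = \sum_k w^k \Theta_k$, where the contraction
$\Theta_k : \clw \to \cle$ takes a function to its $k$-th Taylor coefficient.
Thus $\Theta : \D^n \to \clb(\clw, \cle)$ is analytic. Point evaluations are
continuous by \eqref{eqn: evaluation}, so for
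$f = \sum_k z^k \otimes \eta_k$ in $H^2_{\clw}(\D^n)$ we have
\[
(Uf)(w) = \sum_k w^k \eta_k(w) = \Theta(w) f(w).
\]
Taking $f = s_w \otimes \eta$ and applying \eqref{eqn: evaluation} to $Uf$, we
find
\[
\|s_w\|^2 \|\Theta(w) \eta\| = \|(Uf)(w)\| \leq \|s_w\| \, \|f\|
= \|s_w\|^2 \|\eta\|.
\]
So $\Theta$ is bounded, and $M_\Theta = U$ is an isometry with range $\cls$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If \eqref{eqn: condition} holds, then $R$ is doubly commuting by Lemma
\ref{lemma: key}, and $\clq$ is a Beurling quotient module by Lemma
\ref{lemma: inner}. Conversely, let $\cls = \Theta H^2_{\cle_*}(\D^n)$ with
$\Theta$ inner. Then $M_\Theta$ is a unitary from $H^2_{\cle_*}(\D^n)$ onto
$\cls$, and $M_\Theta M_{z_i} = R_i M_\Theta$ for every $i$. So $R$ inherits
double commutativity from the shifts, and Lemma \ref{lemma: key} gives
\eqref{eqn: condition}.
\end{proof}

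When $\cle = \mathbb{C}$ and $\cls \neq \{0\}$, the inner function constructed
in Lemma \ref{lemma: inner} is scalar-valued. Indeed, for
$\eta, \zeta \in \clw$, the element
$f = \zeta \otimes \eta - \eta \otimes \zeta$ of $H^2(\D^n) \otimes \clw$
satisfies
\[
(Uf)(w) = \zeta(w) \eta(w) - \eta(w) \zeta(w) = 0 \qquad (w \in \D^n).
\]
Since $U$ is injective, $f = 0$, so $\eta$ and $\zeta$ are linearly dependent.
Hence $\dim \clw = 1$, and $\cls = \theta H^2(\D^n)$ with
$\theta \in H^\infty(\D^n)$ inner. This gives the scalar form of the theorem,
stated in the abstract of \cite{BDDS}.

\section{Cross-commutators and defect operators}\label{sec: commutators}

We keep the notation of Section \ref{sec: proof}, with $\clq$ an arbitrary
quotient module, and write $D_{C_i} = (I_{\clq} - C_i^* C_i)^{1/2}$ for the
defect operator of $C_i$. At the cost of a polar decomposition, the identities
\eqref{eqn: corners} determine the size of the cross-commutators, and not only
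whether they vanish.

\begin{thm}\label{thm: size}
There are partial isometries $V_1, \ldots, V_n : \clq \to \cls$ such that, for
$i \neq j$,
\[
[R_j^*, R_i] = V_i D_{C_i} D_{C_j} V_j^*
\quad \text{and} \quad
D_{C_i} D_{C_j} = V_i^* [R_j^*, R_i] V_j.
\]
Consequently, $[R_j^*, R_i]$ and $D_{C_i} D_{C_j}$ have the same norm and the
same rank. If one of them is compact, then so is the other, and their nonzero
singular values agree, with multiplicity.
\end{thm}

\begin{proof}
By \eqref{eqn: corners}, $(B_t^* B_t)^{1/2} = D_{C_t}$. The polar decomposition
of $B_t$ therefore provides a partial isometry $V_t$ with $B_t = V_t D_{C_t}$
and $V_t^* B_t = D_{C_t}$. Both formulas now follow from
$[R_j^*, R_i] = B_i B_j^*$. The remaining assertions hold because
multiplication on either side by a contraction preserves compactness and does
not increase the norm, the rank or any singular value.
\end{proof}

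\begin{ex}
Let $\cls = \{f \in H^2(\D^2) : f(0,0) = 0\}$, the submodule considered in
\cite[Example 4.2]{BDDS}. Here $\clq$ consists of the constants and
$C_1 = C_2 = 0$, so $D_{C_1} D_{C_2} = I_{\clq}$. By Theorem \ref{thm: size},
$[R_2^*, R_1]$ has rank one and norm one. Explicitly, $B_i 1 = z_i$, and so
$[R_2^*, R_1] f = \langle f, z_2 \rangle z_1$ for $f \in \cls$.
\end{ex}

For submodules of $H^2(\D^2)$, much attention has been given to whether
$[R_2^*, R_1]$ is a Hilbert--Schmidt operator; see \cite{LYZ, Yang}. By Theorem
\ref{thm: size}, this happens exactly when the operator $D_{C_1} D_{C_2}$ on
the quotient module is Hilbert--Schmidt.

\end{document}
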